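# The sharp fundamental gap of horoconvex domains in high dimensions, and horoconvexity of level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest fundamental gap among horoconvex domains of diameter $D$ in $\mathbb H^n$, up to a factor tending to $1$ as $n\to\infty$, uniformly for $D\ge2\log n$. It is $1/\sqrt2$ times the gap of the ball of the same diameter, and spindles are asymptotically extremal. We also prove that the first eigenfunction has horoconvex superlevel sets on every horoconvex domain in $\mathbb H^3$, and on every sufficiently large horoconvex domain in any dimension.

## 1. Introduction

A *horoconvex domain* $\Omega\subset\mathbb H^n$ is the nonempty interior of a compact intersection of closed horoballs. Let $\Gamma(\Omega)=\lambda_2-\lambda_1$ be its Dirichlet gap, and put
$$\mathcal G_n(D)=\inf\{\Gamma(\Omega):\ \Omega\subset\mathbb H^n\text{ horoconvex},\ \operatorname{diam}\Omega=D\}.$$

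**Previous results.** The corresponding infimum over convex domains is $3\pi^2/D^2$ in $\mathbb R^n$ [AC] and $0$ in $\mathbb H^n$ [B+]. Nguyen–Stancu–Wei [NSW] proved $\mathcal G_n(D)\le C_nD^{-3}$ for large $D$. Khan–Tuerkoen [KT] gave a positive lower bound that is doubly exponentially small in $D$.

Dai–Ennis–Nguyen–Wei [DENW1] and Park [P] proved $\mathcal G_n(D)\ge c_nD^{-3}$ for large $D$, with $c_n$ obtained by compactness. Park also showed that $c_n^*=\lim_{D\to\infty}D^3\mathcal G_n(D)$ exists and is smaller than the value $32\pi^2/(n-1)$ given by balls. The paper [DENW1] asks for an effective bound, for the sharp constant, and for the extremal geometry. We answer these questions asymptotically in the dimension.

**Theorem A.** *There is a universal constant $C$ such that, for all $n\ge2$ and $D\ge2\log n$,*
$$\frac1{\sqrt2}-\frac Cn\ \le\ \frac{\mathcal G_n(D)}{\Gamma(B_{D/2})}\ \le\ \frac1{\sqrt2}+\frac{C\log n}n .$$
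*Moreover, let $\Omega$ be horoconvex with diameter at least $2\log n$, and let $B$ be the ball with $\lambda_1(B)=\lambda_1(\Omega)$. Then*
$$\Gamma(\Omega)\ge\Big(\frac1{\sqrt2}-\frac Cn\Big)\Gamma(B).$$

The upper bound comes from explicit truncated spindles. The last inequality reverses the hyperbolic Payne–Pólya–Weinberger inequality $\Gamma(\Omega)\le\Gamma(B)$ of Benguria–Linde [BeL].

**Corollary.** *We have $c_n^*\sim16\sqrt2\,\pi^2/n$ as $n\to\infty$. With universal constants,*
$$\mathcal G_n(D)\asymp\frac1{n\,(1+D-2\log n)^3}\qquad(n\ge2,\ D\ge2\log n).$$

The other question raised in [DENW1] concerns the concavity of the first eigenfunction $u$. Its superlevel sets are known to be horoconvex for small domains (Wei–Xiao [WX]) and in dimension two [DENW2]. For $n\ge3$, Zhang–Zhou [ZZ] proved that $u$ is log-concave. On strictly horoconvex domains they also showed that the two smallest principal curvatures of a level set satisfy $\kappa_1\kappa_2>1$. Horoconvexity requires $\kappa_1\ge1$.

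**Theorem B.** *Let $\Omega\subset\mathbb H^n$ be horoconvex. Suppose that $n=3$, or that $n\ge4$ and $\operatorname{diam}\Omega$ exceeds a constant $D_n$. Then $\{u>\ell\}$ is horoconvex for every $0<\ell<\max u$.*

Two problems remain open. We do not find the exact minimizer of the gap in a fixed dimension, and Theorem B omits intermediate diameters when $n\ge4$.

**Method.** For Theorem A, a Born–Oppenheimer argument reduces the problem to the conformal Laplacian of a metric on $S^{n-1}$ with nonnegative Schouten tensor. This operator is local, unlike the limiting operator of [DENW1, P]. The constant $\sqrt2$ then comes from Bochner's formula and a Hardy inequality generated by the least Schouten eigenvalue. Theorem B is independent of Theorem A. It uses a tensor maximum principle and the continuity method of [SWYY].

Throughout, $d=n-1$ and $a=d/2$.

## 2. Preliminaries

Use polar coordinates $(r,\theta)$ about the circumcenter $o$ of $\Omega$, and let $R$ be the circumradius. Then
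$$\overline\Omega=\{\cosh r-(\theta\cdot\xi)\sinh r\le s(\xi)\ \text{ for all }\xi\in S^d\},\qquad \tfrac12e^R\le s\le e^R. \tag{2.1}$$
Here the *support function* $s(\xi)$ is the maximum of the left side over $\overline\Omega$. The lower bound on $s$ holds because the directions in which $\overline\Omega$ touches its circumsphere lie in no open hemisphere (see also [P]). In particular $B_{R-\log2}(o)\subset\Omega$.

We use the following form of the tensor maximum principle (cf. [An]).

**Lemma 1.** *Let $W$ be a symmetric 2-tensor with $W\ge0$ near a point, and suppose $We=0$ at that point. Let $\mathcal L$ be the Laplacian plus a drift. Then at the point $(\nabla W)(e,e)=0$, and for any orthonormal basis $(e_k)$ and any vectors $\xi_k$,*
$$(\mathcal LW)(e,e)\ge-\sum_k\big[4(\nabla_{e_k}W)(e,\xi_k)+2W(\xi_k,\xi_k)\big].$$

*Proof.* Extend $e$ so that $\nabla_{e_k}e=\xi_k$. The function $W(e,e)$ has a minimum at the point. ∎

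## 3. A gap theorem for the conformal Laplacian

Let $g_0$ be the round metric on $S^d$, and let $\mathcal A=-\Delta+a(a-1)$ be its conformal Laplacian. For a function $s$ bounded between positive constants, put
$$y(\theta)=\sup_\xi\frac{1-\theta\cdot\xi}{s(\xi)}. \tag{3.1}$$
Let $\beta_1<\beta_2$ be the first two eigenvalues of $\mathcal Aw=\beta y^{-2}w$.

**Proposition 2.** *If $d\ge28$, then*
$$\gamma:=\frac{d-2}2\Big(\frac{\beta_2}{\beta_1}-1\Big)\ge\sqrt2-\frac{22}d .$$

*Proof.* The Schouten tensor $A$ of a metric $g$ is defined by $\mathrm{Ric}=(d-2)A+Jg$, where $J=\operatorname{tr}A$. The Schouten tensor of $\rho^{-2}g$ is
$$A+\frac{\nabla^2\rho}\rho-\frac{|\nabla\rho|^2}{2\rho^2}g. \tag{3.2}$$

**Step 1: smoothing.** Put
$$\mathcal S[y]=\nabla^2y-\frac{|\nabla y|^2}{2y}g_0+\frac y2g_0 .$$
This vanishes on multiples of $1-\theta\cdot\xi$. The supremum (3.1) is semiconvex, so $\mathcal S[y]\ge0$ in distributions. Since $\mathcal S$ is concave, mollifying over the rotation group preserves this inequality. The $\beta_j$ are continuous under uniform convergence of $y$.

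It therefore suffices to treat smooth $y>0$ with $\mathcal S[y]\ge0$. By (3.2), this says that $y^{-2}g_0$ has nonnegative Schouten tensor.

**Step 2: the ground state metric.** Let $w_1>0$ and $w_2$ be the first two eigenfunctions. For the rest of the proof, all geometric quantities refer to $g=w_1^{4/(d-2)}g_0$. Its conformal Laplacian is $-\Delta+\frac{d-2}2J$. Conformal covariance gives
$$\tfrac{d-2}2\,Jg=\beta_1y^{-2}g_0,\qquad -\Delta f=\gamma Jf\quad\text{for }f=w_2/w_1 .$$
Thus $J>0$, and $Jg$ has nonnegative Schouten tensor. Put $\eta=-\frac12d\log J$ and apply (3.2) with $\rho=J^{-1/2}$. This yields
$$\nabla^2J\le J\,\big(2A+6\,\eta\otimes\eta-|\eta|^2g\big).$$
Since $g$ is conformally flat, $A$ is a Codazzi tensor. Hence
$$\operatorname{div}A=dJ,\qquad\Delta A=\nabla^2J+d\,A^2-|A|^2g .$$

Let $\mu$ be the least eigenvalue of $A$. Suppose a smooth function $\varphi$ touches $\mu$ from below at a point where $\mu\ge0$, and let $e$ be a corresponding unit eigenvector. Apply Lemma 1 to $A-\varphi g$ with $\xi_k=\sigma e_k$, and optimize in $\sigma$. Since $\operatorname{tr}(A-\varphi g)\le J$,
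$$(\Delta A)(e,e)-\Delta\varphi\ge\frac2J(2J\eta_e+\varphi_e)^2 .$$
We have $|A|^2\ge J^2/d$ and $6J\eta_e^2-\frac2J(2J\eta_e+\varphi_e)^2\le6\varphi_e^2/J$. Therefore
$$\Delta\varphi\le2J\mu+d\mu^2-\frac{J^2}d-J|\eta|^2+\frac{6|\nabla\varphi|^2}J. \tag{3.3}$$

It follows that $A>0$, by a constant rank argument in the spirit of [CGM]. Deform $y$ through $y_\tau=1-\tau+\tau y$, which satisfies $\mathcal S[y_\tau]\ge0$. At $\tau=0$ the metric $g$ is round. At a first $\tau$ with $\min\mu=0$, the function $\varphi=0$ would contradict (3.3).

**Step 3: a Hardy inequality.** Put $m=d\cdot\mu$, so that $0<m\le J$. The function $m$ is semiconcave, so (3.3) holds for $\mu$ almost everywhere and in distributions. Hence
$$\Delta\log m\le-\Pi-\tfrac12|\nabla\log m|^2,\qquad \Pi=\frac{J^2}m-2J-m+d\,|\eta|^2 .$$
Multiplying by $\chi^2$ and integrating gives $\int\Pi\chi^2\le2\int|\nabla\chi|^2$ for every Lipschitz $\chi$.

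**Step 4: Bochner's formula.** Take $\chi=|\nabla f|$ and $p=(2-\sqrt2)/4$. Since $p<\frac12$, Step 3 gives $\int|\nabla^2f|^2\ge p\int\Pi|\nabla f|^2$. Also $\mathrm{Ric}\ge(J+m-2J/d)g$, and
$$m+p\Big(\frac{J^2}m-2J-m\Big)\ge\big(2\sqrt{p(1-p)}-2p\big)J=(\sqrt2-1)J .$$
Bochner's formula therefore gives
$$I:=\int(\Delta f)^2\ge\int\Big[\Big(\sqrt2-\frac2d\Big)J+p\,d\,|\eta|^2\Big]|\nabla f|^2 .$$
On the other hand, $\nabla\Delta f=-\gamma J\nabla f-2(\Delta f)\eta$. So
$$\gamma\int J|\nabla f|^2=I-2\int\Delta f\,\langle\eta,\nabla f\rangle\ge\Big(1-\frac{14}d\Big)I-\frac d{14}\int|\eta|^2|\nabla f|^2 .$$
Since $d\ge28$ and $p>1/7$, the terms containing $\eta$ have a nonnegative sum. Thus $\gamma\ge(1-14/d)(\sqrt2-2/d)\ge\sqrt2-22/d$. ∎

## 4. Proof of Theorem A

In this section all constants are universal. By enlarging $C$, we may assume that $n$ is large.

### 4.1. The radial operator

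For $0<\beta\le40$, put $V=\beta e^{2\sigma}$. Let $h=-\partial_\sigma^2+V$ act on $(0,\infty)$ with the Dirichlet condition. Let $\mathcal E(\beta)$ be its lowest eigenvalue and $\phi$ its normalized ground state. Put
$$M(\beta)=\beta\mathcal E'(\beta)=\int V\phi^2,\qquad\text{so that }M\le\mathcal E\le C.$$

The function $\mathcal E$ is concave in $\beta$ by the variational principle. It is also the ground energy of the convex potential $e^{2\sigma}$ on $(\frac12\log\beta,\infty)$. So it is convex in $\log\beta$, by the Brunn–Minkowski inequality for ground energies [BL, §6]. Thus
$$M(\beta)\text{ is nondecreasing and }M(\beta)/\beta\text{ is nonincreasing.} \tag{4.1}$$

Put $L=\frac12\log(1/\beta)$. Rescaling $\sigma$ by $L$ shows that the $j$-th eigenvalue of $h$ is asymptotic to $j^2\pi^2/L^2$ as $\beta\to0$. Convexity then gives $M\sim\pi^2/L^3$. By the same asymptotics and continuity, the ratio of the first two eigenvalues stays away from $1$. Hence
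$$\int(\mathcal E+V)\chi^2\le C\langle(h-\mathcal E)\chi,\chi\rangle\qquad\text{for }\chi\perp\phi. \tag{4.2}$$
Finally, testing $h\phi=\mathcal E\phi$ against $V\phi$ gives
$$\int V\phi'^2\le(\mathcal E+2)M\le CM. \tag{4.3}$$

### 4.2. Reduction to the sphere

Let $\Omega$ be given by (2.1), where $R\ge\log n-1$ and $s$ is any function with values in $[\frac12e^R,e^R]$. Define $y$ by (3.1). Then
$$2e^{-R}\le y\le4e^{-R},\qquad|\nabla y|\le y .$$
The $\beta_j$ are the eigenvalues of $\mathcal B=y\mathcal Ay$ on $L^2(S^d)$. Let $F_j$ be orthonormal eigenfunctions. By min–max, $\beta_1\asymp\beta_2\asymp n^2y^2$ and $\beta_2\le30$. Put $\delta=\beta_2/\beta_1-1$, and evaluate $V,\phi,\mathcal E,M$ at $\beta_1$.

**Proposition 3.** *We have $|\lambda_1(\Omega)-a^2-\mathcal E|\le CM/n^2$, and*
$$\min\Big(\delta,\frac5n\Big)-\frac C{n^2}\le\frac{\Gamma(\Omega)}M\le\delta+\frac C{n^2}.$$

*Proof.* Put $R_y=\log(2/y)$. Since
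$$\cosh r-(\theta\cdot\xi)\sinh r=\tfrac12e^r(1-\theta\cdot\xi)+\tfrac12e^{-r}(1+\theta\cdot\xi)$$
and $\Omega$ is star-shaped about $o$, we have
$$\{r<R_y-C/n^2\}\subset\Omega\subset\{r<R_y\}. \tag{4.4}$$
After multiplying functions by $\sinh^ar$, the numbers $\ell_j=\lambda_j-a^2$ are the eigenvalues in $L^2(dr\,d\theta)$ of the form
$$\iint\Psi_r^2+\sinh^{-2}r\,\big(|\nabla\Psi|^2+a(a-1)\Psi^2\big). \tag{4.5}$$
Here $\nabla$ is the spherical gradient.

Put $\sigma=R_y(\theta)-r$ and $\psi(\sigma,\theta)=\Psi(r,\theta)$. Then $4e^{-2r}=y^2e^{2\sigma}$. If $\sinh^{-2}r$ is replaced by the smaller weight $4e^{-2r}$, the form becomes
$$\|\psi_\sigma\|^2+\|G\psi-E\psi\|^2, \tag{4.6}$$
where
$$G\psi=e^\sigma\big(\nabla(y\psi),\ \sqrt{a(a-1)}\,y\psi\big),\qquad E\psi=\big((e^\sigma\psi)_\sigma\nabla y,\ 0\big).$$
Note that $\|G\psi\|^2=\int e^{2\sigma}\langle\mathcal B\psi,\psi\rangle\,d\sigma$. A direct bound on the cross term in (4.6) has the same order as the gap. However, the cross term vanishes on products:
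$$\langle G(\phi F),E(\phi F)\rangle=0\quad\text{for }F=F(\theta), \tag{4.7}$$
because $\int(e^\sigma\phi)(e^\sigma\phi)'\,d\sigma=0$.

**Upper bounds.** Multiplying $y$ by $e^{C/n^2}$ leaves $\delta$ unchanged, and changes $\mathcal E$ and $M$ by $O(M/n^2)$. By (4.4), we may therefore assume here that $\{r<R_y\}\subset\Omega$.

Let $\psi=\phi F$, with $F$ a unit vector in the span of $F_1,\dots,F_j$, where $j\in\{1,2\}$. By (4.3), both $\|E\psi\|^2$ and $\iint e^{-2r}\Psi^2$ are $O(M/n^2)$. By (4.7), the form (4.6) is at most
$$\mathcal E+M(\beta_j/\beta_1-1)+CM/n^2 .$$

Use $\chi\Psi$ on $r>0$ as a test function in (4.5), where $\chi=1-e^{-2r}$. We have $\chi^2\sinh^{-2}r=4e^{-2r}$, and
$$\int_0^\infty(\chi\Psi)_r^2\le\int_{\mathbb R}\big(\Psi_r^2+4e^{-2r}\Psi^2\big),\qquad\int_0^\infty\chi^2\Psi^2\ge\int_{\mathbb R}(1-2e^{-2r})\Psi^2 .$$
Hence $\ell_1\le\mathcal E+CM/n^2$ and $\ell_2\le\mathcal E+M\delta+CM/n^2$.

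**Lower bounds.** Put $\delta_1=0$ and $\delta_2=\min(\delta,5/n)$. We must show
$$\ell_j\ge\mathcal E+M\delta_j-CM/n^2 .$$
We may assume $\ell_j\le\mathcal E+5M/n$.

For $i\le j$, let $\Psi_i$ be the normalized $i$-th eigenfunction of (4.5), extended by zero. Testing its equation against $e^{-2r}\Psi_i$ gives
$$\iint e^{-2r}(\partial_r\Psi_i)^2\le(\ell_i+2)\iint e^{-2r}\Psi_i^2 .$$
Therefore $\|E\psi_i\|\le\frac Cn\|G\psi_i\|$. By (4.6) and (4.1),
$$\ell_i\ge\|\partial_\sigma\psi_i\|^2+\tfrac34\|G\psi_i\|^2\ge\mathcal E(\beta_1/2)+\tfrac14\|G\psi_i\|^2\ge\mathcal E-M+\tfrac14\|G\psi_i\|^2 .$$
Thus every unit vector $\psi$ in the span of $\psi_1,\dots,\psi_j$ satisfies
$$\|G\psi\|\le C\sqrt M,\qquad\|E\psi\|\le C\sqrt M/n. \tag{4.8}$$

For each $\theta$, project $\psi$ onto $\phi$ in two ways:
$$\psi=\phi F+\zeta=\phi F^0+\zeta^0,\qquad\int V\phi\,\zeta\,d\sigma=0,\quad\int\phi\,\zeta^0\,d\sigma=0 .$$
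If $j=2$, choose $\psi$ so that $F\perp F_1$. Then
$$\|\psi_\sigma\|^2+\|G\psi\|^2-\mathcal E=M\big\langle(\mathcal B/\beta_1-1)F,F\big\rangle+P\ge M\delta_j\|F\|^2+P,$$
where
$$P=\langle(h-\mathcal E)\zeta^0,\zeta^0\rangle+\int e^{2\sigma}\langle(\mathcal B-\beta_1)\zeta,\zeta\rangle\,d\sigma .$$
Both terms of $P$ are nonnegative. By (4.2) and $M\le\mathcal E$,
$$M\|F-F^0\|^2+\iint V\zeta^2=\iint V(\zeta^0)^2\le CP,\qquad M\|\zeta^0\|^2\le CP .$$
It follows that $\|F\|^2\ge1-C\sqrt{P/M}$ and $\|G\zeta\|^2\le CP$.

By (4.7),
$$\langle G\psi,E\psi\rangle=\langle G\zeta,E\psi\rangle+\langle G(\phi F),E\zeta\rangle .$$
Integrate the last term by parts in $\sigma$ and use (4.3):
$$|\langle G(\phi F),E\zeta\rangle|\le\|(e^\sigma\phi)'\nabla(yF)\|\,\|ye^\sigma\zeta\|\le\frac Cn\|G(\phi F)\|\,\|G\zeta\| .$$
Since $G(\phi F)\perp G\zeta$, we have $\|G(\phi F)\|\le\|G\psi\|$. So (4.8) gives $|\langle G\psi,E\psi\rangle|\le C\sqrt{MP}/n$. Altogether,
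$$\ell_j-\mathcal E\ge M\delta_j+P-\frac Cn\sqrt{MP}\ge M\delta_j-\frac{C'M}{n^2}.\qquad∎$$

### 4.3. The lower bounds in Theorem A

For a ball $B$ of radius $R'\ge\log n-1$, we have $y=2e^{-R'}$. So $\beta_1=\beta_B:=4a(a-1)e^{-2R'}$ and $\delta=4/(n-3)$. Proposition 3 gives
$$\Gamma(B)=\frac{4M(\beta_B)}n\big(1+O(1/n)\big). \tag{4.9}$$
If $\Omega$ has diameter $D\ge2\log n$, then $R\ge\log n$. Propositions 2 and 3 give
$$\Gamma(\Omega)\ge\frac{2\sqrt2\,M(\beta_1)}n\Big(1-\frac Cn\Big).$$

Suppose that $\lambda_1(B)\le\lambda_1(\Omega)$. If $\beta_1<\beta_B$, then concavity of $\mathcal E$ and Proposition 3 give
$$M(\beta_B)(1-\beta_1/\beta_B)\le\mathcal E(\beta_B)-\mathcal E(\beta_1)\le CM(\beta_B)/n^2 .$$
So in all cases $\beta_1\ge(1-C/n^2)\beta_B$, and (4.1) gives $M(\beta_1)\ge(1-C/n^2)M(\beta_B)$. Hence
$$\Gamma(\Omega)\ge(2^{-1/2}-C/n)\,\Gamma(B).$$

This applies to the ball with the same first eigenvalue as $\Omega$, whose radius is at least $R-\log2$. It also applies to $B_{D/2}$, by the Faber–Krahn inequality and the isodiametric inequality $|\Omega|\le|B_{D/2}|$ (see [BS]).

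### 4.4. Spindles

Let $R=D/2$ and $\varepsilon=C_1\log n/n$, with $C_1$ a large constant. In (2.1), take $s=e^{R-\varepsilon}$ on the equator $\xi\perp e_n$ and $s=e^R$ elsewhere. The resulting domain is a spindle of revolution intersected with $B_R$. Its closure contains the points $(R,\pm e_n)$, so its diameter is $D$.

Write $\theta=(\omega\operatorname{sech}t,\tanh t)$ with $\omega\in S^{d-1}$, and put $k=a-1$. By conformal covariance, $\beta_j=4e^{2\varepsilon-2R}\hat\beta_j$, where the $\hat\beta_j$ are the eigenvalues of
$$(-\partial_t^2-\Delta_\omega+k^2)w=\hat\beta\,\hat y^{-2}w,\qquad\hat y=\max\{\cosh^2(t/2),\ e^{-\varepsilon}\cosh t\}.$$

Put $c=1/\sqrt2$. Comparing power series shows that $\hat y\ge\cosh ct$. With $\cosh ct$ in place of $\hat y$, there are two explicit eigenfunctions:

- the ground state $w_1=(\cosh ct)^{-k/c}$, with eigenvalue $k(k+c)$;
- the odd function $w_2=w_1\tanh ct$, with eigenvalue $(k+c)(k+2c)$.

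In particular $\hat\beta_1\ge k(k+c)$.

For $t^2\le\varepsilon$ we have $\hat y=\cosh^2(t/2)=(1+O(t^4))\cosh ct$. The probability measure proportional to $w_2^2\operatorname{sech}^2(ct)\,dt$ has fourth moment $O(n^{-2})$. If $C_1$ is large, it gives mass $O(n^{-2})$ to $\{t^2>\varepsilon\}$. The true ground state is even in $t$, so testing with $w_2$ gives
$$\hat\beta_2\le(k+c)(k+2c)(1+C/n^2).$$

Thus $\delta\le2\sqrt2/n+C/n^2$ and $\beta_1\le(1+C\log n/n)\beta_{B_R}$. Proposition 3, (4.1) and (4.9) now give the upper bound in Theorem A. ∎

*Proof of the Corollary.* The first claim follows from $D^3\Gamma(B_{D/2})\to32\pi^2/(n-1)$ [DENW1]. For large $n$, the second follows from Theorem A, (4.9) and $M\sim\pi^2/L^3$. The finitely many remaining dimensions are covered by [NSW, KT, DENW1]. ∎

## 5. A maximum principle for level sets

From now on $n\ge3$, and letters from Sections 3 and 4 are reused. Put $\lambda=\lambda_1(\Omega)=a^2+\kappa^2$ with $\kappa>0$, and
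$$v=-\log u,\qquad p=\nabla v,\qquad q=|p|,\qquad H=\nabla^2v .$$
Where $q>0$, put $\nu=p/q$ and $P=g-\nu\otimes\nu$. We have $\operatorname{tr}H=q^2+\lambda$. With $\mathcal L=\Delta-2\nabla_p$, commuting derivatives gives
$$\mathcal Lp=-(n-1)p,\qquad\mathcal LH=2H^2-2q^2P+2(\operatorname{tr}H)g-2nH. \tag{5.1}$$

For a suitable function $b=b(q)$, we will prove
$$W:=H-A\ge0,\qquad\text{where }A=qP+b\,\nu\otimes\nu .$$
At critical points we set $A=0$. The restriction $W_T$ of $W$ to $\nu^\perp$ equals $q(\mathrm{II}-g)$, where $\mathrm{II}$ is the second fundamental form of the level set. So $W\ge0$ implies that all principal curvatures are at least $1$.

We use the notation
$$S=q^2-(n-1)q+\lambda,\qquad T=\operatorname{tr}W=S-b,\qquad\beta=\frac bq-1,\qquad\eta=b'-\frac{2b}q+1,$$
$$t=\operatorname{tr}W_T,\qquad X=W(\nu,\nu)=T-t,\qquad N=H(\nu,\nu)=S-t,\qquad Z=|PW\nu|^2 .$$
Our choices of $b$ will have $T>0$. If $W\ge0$, then $0\le t\le T$ and $Z\le Xt$.

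### 5.1. The computation at a null vector

Suppose that $W\ge0$ near a point with $q>0$, and that $We=0$ there for a unit vector $e$. Put $c=\langle e,\nu\rangle$.

**The reaction term.** As a function of $p$, $A(e,e)=q+\beta\langle p,e\rangle^2/q$. Its derivative in the direction $p$ is $q(1+(2\beta+\eta)c^2)$. Its Hessian is
$$\frac{1+\eta c^2}qP+c^2\Big(\eta'-\frac{2\eta}q\Big)\nu\otimes\nu+\frac{2\beta}q\,e\otimes e+\frac{2\eta c}q(e\otimes\nu+\nu\otimes e).$$
In $(\mathcal LA)(e,e)$, this Hessian is contracted with $H^2$. Since $He=Ae$,
$$|PH|^2=(n-1)q^2+2qt+|PW|^2,\qquad|H\nu|^2=N^2+Z,$$
$$|He|^2=q^2(1-c^2)+b^2c^2,\qquad\langle He,H\nu\rangle=c(b^2+\beta qX).$$
Together with (5.1), this gives
$$\begin{aligned}-(\mathcal LW)(e,e)={}&-2X+\frac{1+\eta c^2}q|PW|^2\\&+c^2\Big[\Big(\eta'-\frac{2\eta}q\Big)(N^2+Z)+\Big(\frac{2\beta+4\eta}q-2\Big)b^2+2\eta t+4\eta\beta X\Big].\end{aligned} \tag{5.2}$$

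**The gradient terms.** For a symmetric tensor $B$ and vectors $U,V$, put
$$\mathcal K_B(U,V)=B(\nu,U)\big(V+\eta\langle\nu,V\rangle\nu\big)+\beta\langle\nu,V\rangle BU-(U\leftrightarrow V).$$
The chain rule gives $(\nabla_UA)V-(\nabla_VA)U=\mathcal K_H(U,V)$. The Ricci identity gives
$$(\nabla_UH)V-(\nabla_VH)U=\langle U,p\rangle V-\langle V,p\rangle U=\mathcal K_A(U,V).$$
Hence $(\nabla_UW)V-(\nabla_VW)U=-\mathcal K_W(U,V)$. Using $We=0$ and $(\nabla W)(e,e)=0$, we obtain
$$(\nabla_eW)e=(1+\eta c^2)W\nu,\qquad(\operatorname{div}W)(e)=c\,(T'b-\eta X-\beta T).$$

Let $U,V\perp e$ be orthonormal, with span containing $\nu-ce$ and $W\nu$. The same identity gives
$$\big[(\nabla_UW)(V,e)-(\nabla_VW)(U,e)\big]^2=\eta^2c^2\big(Z-c^2|W\nu|^2\big)\ge\eta^2c^2(Z-c^2TX).$$

Apply Lemma 1 with $e_1=e$ and $\xi_1=-(1+\eta c^2)\nu$. For $k\ge2$ take
$$\xi_k=\sigma_1e_k+\sigma_2\big(\langle e_k,U\rangle V-\langle e_k,V\rangle U\big).$$
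Then $\sum_{k\ge2}W(\xi_k,\xi_k)\le(\sigma_1^2+\sigma_2^2)T$. Optimizing in $\sigma_1,\sigma_2$ gives
$$(\mathcal LW)(e,e)\ge2X+4\eta c^2X+\frac{2c^2}T\big[(T'b-\eta X-\beta T)^2+\eta^2Z\big]. \tag{5.3}$$

Let $Q$ be the sum of the right sides of (5.2) and (5.3). We have shown that $Q\le0$ at the point. We will choose $b$ so that $Q\ge0$ for algebraic reasons.

If $c=0$, then $Q=|PW|^2/q\ge0$. If $c\ne0$, write $e=c\nu+\sqrt{1-c^2}\,\tau$ with $\tau\perp\nu$ a unit vector. Put
$$\Sigma=\frac{1-c^2}{c^2}\sum_i|We_i|^2,$$
where the sum runs over an orthonormal basis of $\{\nu,\tau\}^\perp$. From $We=0$ we get $|PW|^2=c^2(|W|^2+\Sigma)$. Therefore
$$\frac Q{c^2}=\eta'(N^2+Z)+2b^2\Big(\frac{\beta+\eta}q-1\Big)+2\eta t+\frac2T\big[(T'b-\eta X-\beta T)^2+\eta^2Z\big]+\frac{(1-2\eta)X^2+\Theta}q, \tag{5.4}$$
where
$$\Theta=(2-\eta)Z+(1+\eta)|W_T|^2+\Sigma .$$

### 5.2. Normalized variables

Put $\rho=\lambda/q$ and $x=a-\rho\in(-\infty,a)$. Multiply $W,S,T,b,t,X,N$ by $\lambda/q^2$, and multiply $Z,\Sigma,\Theta$ by the square of this factor. We keep the same letters, and primes now denote $d/dx$. Then
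$$S=x^2+\kappa^2,\qquad\eta=1+b',\qquad\beta=b/\rho-1,\qquad\lambda=S+2x\rho+\rho^2 .$$
Substituting in (5.4), the terms in $\rho^{-2}$ cancel, and
$$\mathcal Q:=\frac{\lambda Q}{c^2q^2}=F+\frac{F_0+\Theta}\rho ,$$
where
$$F=b''(N^2+Z)-2b^2+2\eta t+\frac2T\big[(T'b-b'T+\eta t)^2+\eta^2Z\big],$$
$$F_0=4xb^2+4bt-2b'N^2-X^2 .$$

Let $Y$ be a smooth function on $(-\infty,a]$ with the following properties:

- $K:=S+Y>0$;
- $Y'=-\frac12-\delta$ with $\delta\ge0$ bounded.

Define
$$b=\frac{SY}K,\qquad\alpha=\frac YK,\qquad\theta=\frac SK=1-\alpha,\qquad\omega=1+2x\alpha,\qquad\Lambda=\kappa^2+\tfrac14 .$$
Then $T=\theta S>0$ and $\theta N=X+\alpha t$. With $\zeta=(\frac12+\delta)\theta+\omega-1$, differentiation gives
$$T'b-b'T=T\zeta,\qquad\eta=\omega-\theta\zeta,\qquad b''=\theta^2Y''+2\alpha^2-2\zeta^2/K .$$
Expanding with $N=S-t$, we find
$$F=\theta^2Y''(N^2+Z)+2F_1t+2F_2\frac{t^2+Z}T, \tag{5.5}$$
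$$F_0=2\delta\theta^2N^2+\alpha t\big[2T+\alpha t+2\omega(S+N)\big], \tag{5.6}$$
where
$$F_1=\tfrac32\omega^2-2\alpha^2\Lambda+\delta\theta(2\omega-\theta),\qquad F_2=\alpha^2T+\omega(2\eta-\omega).$$
When $\delta=0$,
$$\eta=\alpha\omega+\tfrac12(1-\alpha^2),\qquad F_2=\alpha^2T+\alpha\omega\big(\theta(1-2x)+\omega\big). \tag{5.7}$$

### 5.3. A criterion

Call $(W,e)$ *admissible* if $W$ is a nonnegative symmetric matrix of trace $T$, and $e$ is a unit null vector with $c\ne0$.

**Proposition 4.** *Fix $Y$, $D_0\ge0$ and $t_0\in(0,\infty]$. Suppose that for every horoconvex domain of diameter greater than $D_0$, the function $Y$ is as in §5.2 and the following hold.*

*(a) $\mathcal Q\ge0$ for every admissible pair with $x\le\frac1{10}$ or $t<t_0$.*

*(b) The first eigenfunction has $t<t_0$ wherever $x\ge\frac1{10}$.*

*(c) $\theta+(1+\alpha)\omega>0$ wherever $Y>0$.*

*Then the first eigenfunction of every such domain has horoconvex superlevel sets.*

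*Proof.* We use the original scaling unless stated otherwise. In this scaling $b\asymp q$ as $q\to0$, and $T\asymp q^2$ as $q\to\infty$.

**Critical points.** Suppose $W\ge0$, and suppose $He=0$ at a critical point for some unit vector $e$. Extend $e$ smoothly. Near the point, $H(e,e)\ge c_0q$ for some $c_0>0$. The left side is smooth and has a zero minimum, so $q$ vanishes to second order. This forces $H=0$ at the point, contradicting $\operatorname{tr}H=\lambda$. Thus $W=H>0$ at critical points.

**Strong maximum principle.** Suppose $W\ge0$, and let $\mu$ be its least eigenvalue. Near a zero of $\mu$ we have $q>0$. Let a smooth $\varphi$ touch $\mu$ from below at a nearby point, and repeat §5.1 for $W-\varphi g$.

The identities there acquire errors $O(\varphi+|\nabla\varphi|)$. Use the vectors $\xi_k$ given by the unperturbed formulas, which are locally bounded. Rescaling $W-\varphi g$ to have trace $T$ costs a further $O(\varphi)$. By (a) and (b),
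$$\mathcal L\varphi\le C(\varphi+|\nabla\varphi|)$$
with a locally uniform $C$. The strong maximum principle for viscosity supersolutions shows that the zero set of $\mu$ is open. Hence $\mu>0$ or $\mu\equiv0$.

**Balls.** Here $q=v'(r)$ and $N=v''(r)$, and $N+(n-1)q\coth r=q^2+\lambda$. We have $N(0)=\lambda/n$. At a first zero of $N$ we would have $dN/dr=(n-1)q/\sinh^2r>0$, which is impossible. So $N>0$. Also $W_T>0$ and $Z=0$.

It remains to show $X>0$, which holds at the center. At a first zero of $X$ we have $b=N>0$, so $Y>0$. We also have $T=t=(n-1)q(\coth r-1)$. Therefore
$$\frac1T\frac{dX}{dr}=\frac bT\frac{dT}{dq}-\frac bq+1+\coth r>\frac bq+1+\zeta+\eta .$$
But $1+\zeta+\eta=\theta+(1+\alpha)\omega+(\frac12+\delta)\alpha\theta$, which is positive by (c). This is a contradiction, so $W>0$ on balls.

**Smooth domains with principal curvatures greater than $1$.** Near $\partial\Omega$, Hopf's lemma gives
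$$W_T\ge c_0q,\qquad|PW\nu|=O(q),\qquad X\ge c_0q^2 .$$
So $W>0$ in a boundary collar, uniformly over smooth compact families of such domains.

By [ACW, §5], the support functions of these domains are exactly the smooth positive $s$ with
$$\nabla^2s-\frac{|\nabla s|^2}{2s}g_0+\frac{s-s^{-1}}2g_0>0. \tag{5.8}$$
The left side is concave in $s$. Linear interpolation between $s$ and $\max s$ therefore joins $\Omega$ to a ball through domains of the same kind, all containing $\Omega$. Along this path the condition $W>0$ is open. It is closed by the strong maximum principle. Hence $W>0$ on $\Omega$.

**General domains.** The left side of (5.8) vanishes for the support function of a point. So it is nonnegative in distributions for every support function. Mollifying over rotations and adding a small constant gives approximating domains that satisfy (5.8). Their normalized first eigenfunctions converge locally smoothly, so $W\ge0$ on $\Omega$.

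All critical points of $u$ are then nondegenerate maxima, so there is only one. Each set $\{u>\ell\}$ is thus bounded by a smooth sphere with principal curvatures at least $1$. Such a set is horoconvex [Cu]. ∎

## 6. Proof of Theorem B

We use the normalized variables throughout.

### 6.1. Dimension three

Take $D_0=0$ and $t_0=\infty$. Put $z=x-\frac12$ and $Y=-z/2$. Then $\delta=0$, $z<\frac12$, and
$$\rho=\tfrac12-z,\quad S=z^2+z+\Lambda,\quad K=z^2+\tfrac z2+\Lambda>0,\quad\alpha=-\frac z{2K},\quad\omega=\frac\Lambda K\in\big(0,\tfrac43\big].$$
Conditions (b) and (c) are immediate. With $m=z^2/K=1+\alpha-\omega$, we have
$$2F_1=\omega(3\omega-m),\qquad F_2=\theta m\big(\tfrac\theta4+\omega\big)+\alpha\omega^2 .$$
We now check (a).

**Case $z\le0$.** Here $0\le\alpha<1$, $N\ge0$, $F_2\ge0$ and $0\le\eta\le2$. So $\Theta\ge0$, and (5.5)–(5.6) give
$$\rho\mathcal Q\ge\frac t{K^2}\Big[\rho\Lambda(3\Lambda-z^2)+|z|\,S(S+\Lambda)\Big].$$
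This is nonnegative if $z^2\le3\Lambda$.

Otherwise $\rho\le\frac85|z|$. Write $|z|=(1+k)\sqrt\Lambda$. Since $\Lambda\ge\frac14$, we have $S\ge k^2\Lambda$. The bracket is then at least $|z|\Lambda^2$ times
$$k^4+k^2-\tfrac85(k^2+2k-2)=(k^2-1)^2+\tfrac15(7k^2-16k+11)>0 .$$

**Case $0<z<\frac12$.** Put $h=-\alpha$ and $k=h-m=2\rho h$. Then
$$0<k<h\le\tfrac13,\qquad\omega=1-2h+k\ge\tfrac13+k,\qquad T=\frac{\theta^2z}{2h}\le\frac4{9h}.$$
In particular $\rho/T\ge9k/8$ and $F_1\ge0$. Since $\theta\ge1$ and $\omega+m\ge\frac23$,
$$2F_1+2F_2\ge2\omega^2+m\omega+\tfrac m2\ge\omega^2+\tfrac12(\omega+m)\ge\tfrac49 .$$
As $t^2\le t^2+Z\le tT$, formula (5.5) gives $\rho F\ge\frac49\rho t^2/T\ge\frac k2t^2$.

To bound $\Theta$, put $w=W(\tau,\tau)$ and $\gamma=1+k$. From $We=0$ we get $(1-c^2)w=c^2X$ and $Z\ge Xw$. Since $n=3$,
$$\Sigma\ge\frac{1-c^2}{c^2}(t-w)^2\ge\gamma X(t-w)-\frac{\gamma^2}4Xw .$$
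By (5.7), $\eta\ge0$ and $2-\eta=\frac32+\frac12h^2+h\omega$. Using $h\ge k$ and $\omega\ge\frac13+k$,
$$2-\eta-\gamma-\frac{\gamma^2}4\ge\frac{(1-3k)(3-5k)}{12}\ge0 .$$
Therefore $\Theta\ge\gamma Xt+\frac{1+\eta}2t^2$, and
$$\rho\mathcal Q\ge t\Big[(1+k)(T-t)+\frac{1+\eta+k}2\,t-h\big(2T-ht+2\omega(2S-t)\big)\Big].$$

The bracket is affine in $t\in[0,T]$, and $S=T/(1+h)$. At $t=0$ it equals
$$T\omega\Big(1-\frac{4h}{1+h}\Big)\ge0 .$$
At $t=T$ it equals
$$T\Big[\frac34-2h+\frac34h^2+\frac k2-\omega\Big(\frac h2+\frac{2h(1-h)}{1+h}\Big)\Big]\ge\frac T4(1-h)(1-3h)\ge0,$$
because the factor multiplying $\omega$ is at most $\frac12$. This proves (a), and hence Theorem B for $n=3$.

### 6.2. Large domains

**Lemma 5.** *Fix $n$ and $t_0>0$. If $\operatorname{diam}\Omega$ is large enough, then $|t|<t_0$ wherever $x\ge\frac1{10}$.*

*Proof.* We have $t=\lambda(\mathcal H-(n-1))/q$, where $\mathcal H$ is the sum of the principal curvatures of the level set. Take domains $\Omega_i$ with circumradii $R_i\to\infty$, and points $P_i\in\Omega_i$ at which $x\ge\frac1{10}$. Then $\lambda_1(\Omega_i)\to a^2$ and $q(P_i)\ge a+\frac1{10}$. Normalize $u_i(P_i)=1$, and put $d_i=\operatorname{dist}(P_i,\partial\Omega_i)$. It suffices to show that $t(P_i)\to0$ along a subsequence.

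Suppose first that $d_i\to\infty$. After applying isometries, a subsequence of the $u_i$ converges to a positive solution of $(\Delta+a^2)u=0$ on $\mathbb H^n$. Every such solution is an integral of $a$-th powers of Poisson kernels [Su], so $|\nabla\log u|\le a$. This is a contradiction, so the $d_i$ are bounded.

Consider a supporting horoball at a boundary point whose distance from $o$ is $r$. Let $\vartheta$ be the angle between its outer normal and $\partial_r$. The horoball contains $B_{R_i-\log2}(o)$, so
$$\cosh r-\sinh r\cos\vartheta\le2e^{-R_i}.$$
Hence $\vartheta=O(e^{-R_i})$. Choose upper half-space coordinates $(z,y)$ in which the boundary point nearest to $P_i$ is $(0,1)$ and $o$ lies vertically above it. On compact sets, $\partial\Omega_i$ is then a graph whose Lipschitz constant tends to zero. By the Carleson estimate for Lipschitz domains, the limits taken below vanish continuously on the limiting boundary.

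If $d_i\to0$, rescale by $d_i^{-1}$. The limit is a positive harmonic function on a half-space that vanishes on the boundary, so it is linear. Thus $d_iq\to1$ and $d_i\mathcal H\to0$ at $P_i$, which gives $t\to0$.

Otherwise the limit is a positive solution of $(\Delta+a^2)u=0$ on $\{y>1\}$ that vanishes at $y=1$. By the Harnack and boundary Harnack inequalities, the cone of such solutions has a compact base, and each solution dominates a positive multiple of any of its horizontal translates. Its extreme rays therefore have the form $e^{k\cdot z}y^aw(y)$, where
$$w''+w'/y+|k|^2w=0 .$$
Solutions of this equation oscillate unless $k=0$. By the Krein–Milman theorem, $u$ is a multiple of $y^a\log y$. Its level sets are horospheres with $\mathcal H=n-1$, so again $t\to0$. ∎

Now take
$$Y(x)=\frac1{10}-\frac x2-\varepsilon\int_0^x\Big(\frac\pi2-\arctan\sigma\Big)d\sigma ,$$
where $\varepsilon>0$ is a small universal constant. Then $Y''=\varepsilon/(1+x^2)$ and $0<\delta<\pi\varepsilon$. Take $D_0$ so large that $\kappa^2\le\varepsilon$ for all domains under consideration.

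When $\varepsilon=\kappa=0$,
$$K=x^2-\frac x2+\frac1{10}\asymp1+x^2,\qquad\omega=\frac{1-3x}{10K},\qquad F_1=\frac{x^2-4x+1}{100K^2}.$$
On $(-\infty,\frac1{10}]$ we then have $\alpha,\omega,F_1>0$ and $0\le\eta\le\frac32$. By (5.7), $F_2$ is positive there and tends to $\frac14$ at $-\infty$.

Restoring $\varepsilon$ and $\kappa$ keeps $K$ positive. It changes $\theta,\omega,\eta,F_1,F_2$ and $T/(1+x^2)$ by $O(\varepsilon)$, uniformly in $x$. So on $(-\infty,\frac1{10}]$ we have $\alpha>0$, $0\le N\le S$, $\Theta\ge0$ and $F_2\ge c_0>0$. We check (a) in three ranges.

- **$-1\le x\le\frac1{10}$.** Here $F_1>0$ and $\omega>0$. Every term in (5.5) and (5.6) is nonnegative.

- **$x\le-1$.** Here $F_1,\omega\ge-C\varepsilon$, $\theta\ge\frac12$ and $TY''\ge c_0\varepsilon$. So $F_0\ge0$ by (5.6). Since $\theta N\ge X$,
$$TF\ge c_0\varepsilon X^2-C\varepsilon\,t(X+t)+2c_0t^2,$$
which is nonnegative for small $\varepsilon$.

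- **$\frac1{10}\le x<a$.** With $\varepsilon$ now fixed, $S,T,\theta,Y''$ and $\delta$ are bounded above and below by positive constants depending on $n$. Since $Z\le Tt$ and $|W_T|^2\le t^2$, both $F$ and $F_0+\Theta$ are at least $c_n-C_nt$. So $\mathcal Q\ge0$ when $t<t_0:=c_n/C_n$.

This proves (a). Condition (b) follows from Lemma 5 after enlarging $D_0$.

For (c), note that $Y>0$ forces $x<\frac15$. On $[-1,\frac15]$ we have $\omega>0$. For $x\le-1$ we have $\theta\ge\frac12$ and $\omega\ge-C\varepsilon$. So (c) holds, and Proposition 4 completes the proof of Theorem B. ∎
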